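# A short geometric proof of the Eremenko–Lundberg theorem on quasi-exceptional domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eremenko and Lundberg proved that the Abelian differential attached to a finitely connected or periodic quasi-exceptional domain has two or four poles, and that two poles occur only for the half-plane and the exterior of a disk. We give a short, elementary proof. Its main step is a comparison of perimeters, which shows that rays lying in different components of the complement point in opposite directions. This step needs no assumption on the connectivity.

## 1. The theorem

Let $D\subsetneq\mathbb C$ be a smooth domain with inner unit normal $\nu$. It is *quasi-exceptional* if it carries a positive harmonic function $u\in C^1(\overline D)$ that is constant on each component of $\partial D$ and satisfies $\partial_\nu u=1$. The constants may differ from one component to another. By boundary regularity, $u$ is smooth on $\overline D$. Put
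$$F=u_x-iu_y .$$
This function is holomorphic in $D$, and $F=\bar\nu$ on $\partial D$.

Following [EL], we consider two types of domain.

* **Type I.** $D$ is finitely connected. Let $D'$ be $D$, with $\infty$ added if it is an isolated boundary point.
* **Type II.** $D$ and $u$ have a period $\omega\neq0$, and $D/\omega\mathbb Z$ is finitely connected. Compactify the cylinder $\mathbb C/\omega\mathbb Z$ to a sphere by adding its two ends. Let $D'$ be $D/\omega\mathbb Z$ together with those ends that are isolated boundary points.

Finite connectivity means that the complement in the sphere has finitely many components. Thus infinitely many unbounded boundary curves are allowed a priori.

Let $\phi:\Omega\to D'$ be a conformal map from a domain $\Omega$ bounded by $n$ circles, and let $S$ be the Schottky double of $\Omega$. Put $v=u\circ\phi$ and $h=F\circ\phi$. As in [EL], write
$$dv:=v_\zeta\,d\zeta=\tfrac12\,\phi^*(F\,dz).$$

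**Theorem.** *Let $D$ be quasi-exceptional of type I or II. Then $dv$ extends meromorphically to $S$ and has two or four poles, counted with multiplicity. More precisely, exactly one of the following holds.*

* **(a)** *$D$ is a half-plane or the exterior of a disk, and $dv$ has two poles, counted with multiplicity.*
* **(b)** *$D$ is of type I and has exactly two unbounded boundary curves. The poles of $dv$ are two double poles on one circle of $\partial\Omega$.*
* **(c)** *$D$ is of type II and all its boundary curves are compact. The poles of $dv$ are four simple poles, at the two ends of the cylinder and their mirror images.*

*Moreover, $h$ and $d\phi$ are meromorphic on $S$, so $\partial D$ is parametrized by an Abelian integral.*

This contains Theorem 5 of [EL], together with its Proposition 4 and Corollary 6. Result numbers refer to arXiv versions, and for [EL] to that of May 2014.

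### Previous proofs and what is new

The proof in [EL] is the only proof of the full theorem that I know of; the later paper [KL] quotes it. It starts from the estimate $|\nabla u|\le2$ and then takes the three steps below. We replace each of them.

| Step | In [EL] | Here |
|---|---|---|
| At most four poles | Martin functions and Kjellberg's theorem of Denjoy–Carleman–Ahlfors type [Kj] | The divergence theorem on a thickened triangle |
| Exterior of a disk | Smirnov classes and Gustafsson's theory of arclength quadrature domains [G] | Two residues and the isoperimetric inequality |
| Half-plane, and extension of $h$ | Phragmén–Lindelöf, Koebe distortion, Carleman's log log theorem and a count of zeros | The normal of an unbounded convex curve turns through at most $\pi$ |

The special case $u|_{\partial D}=0$ was treated earlier in [KLT] and [T1]. The paper [KLT] also relies on the results of Kjellberg and Gustafsson. Traizet [T1] assumes finitely many boundary curves, modulo the period if there is one. He counts the ends using Koebe distortion, Phragmén–Lindelöf and Picard's theorem, and completes his classification through minimal surfaces.

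As far as I know, Lemma 2 below and the resulting proof are new. Three ingredients are borrowed, and each is proved in full here.

* Lemma 1 is Eremenko's Ahlfors–Schwarz argument [KLT, Theorem 4.2], with a constant adjusted to give the sharp bound at once. The sharp bound and the convexity it implies were noted by Traizet [T1, Proposition 4], [T2, §2.1].
* The two contour integrals in §4 appear in [T2, Proposition 3].
* Combining a Pohozaev-type identity with the isoperimetric inequality, as in §3.1, is a familiar device in symmetry problems; see for instance [P].

Apart from basic function theory, we use three classical facts.

1. Bôcher's theorem: a positive harmonic function in a punctured disk about $0$ is $c\log(1/|w|)$ plus a function harmonic in the whole disk [ABR, Chapter 3].
2. The Tietze–Nakajima theorem: a closed, connected, locally convex subset of the plane is convex [Ti].
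3. Boundary correspondence: if $\partial D'$ is a finite union of Jordan curves on the sphere, then $\phi$ extends continuously to $\overline\Omega$. The extension is smooth and one-to-one over smooth one-sided boundary arcs [Po, Chapters 2 and 3].

## 2. The holes

Call the components of $\mathbb C\setminus D$ *holes*. Each component of $\partial D$ is a Jordan curve or a properly embedded line, so it separates the plane. Since $D$ is connected, each hole is bounded by exactly one such curve. A compact set meets only finitely many holes.

Orient each boundary curve so that its hole lies on the left. Then $dz=i\nu\,ds$, and therefore
$$F\,dz=i\,ds,\qquad F^2\,dz=-d\bar z\qquad\text{along }\partial D. \tag{1}$$

We shall use the following observation twice.

$(*)$ *If $\partial D$ contains a straight line, then $D$ is a half-plane.*

Indeed, $F$ is constant on the line, hence in $D$. So $\nu$ is constant, and all holes are half-planes with the same outer normal. Any two such half-planes meet, so there is only one hole.

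The next two lemmas hold for every quasi-exceptional domain.

**Lemma 1.** *We have $|\nabla u|\le1$ in $D$, and every hole is convex.*

*Proof.* For large $R$, consider
$$Q=\frac{(R^2-|z|^2)\,|F|}{R+2u}\qquad\text{on }\overline D\cap\{|z|\le R\}.$$
It vanishes on $|z|=R$ and has a positive maximum. If the maximum is attained on $\partial D$, it is at most $R$, because $|F|=1$ and $u\ge0$ there. At an interior maximum $F\neq0$, and
$$0\ \ge\ \Delta\log Q=\frac{4|F|^2}{(R+2u)^2}-\frac{4R^2}{(R^2-|z|^2)^2}=\frac{4(Q^2-R^2)}{(R^2-|z|^2)^2}.$$
Thus $Q\le R$ everywhere. Fixing $z$ and letting $R\to\infty$ gives $|F(z)|\le1$.

At a boundary point choose coordinates in which $\nu=(0,1)$ and the hole is locally $\{y\le g(x)\}$, with $g(0)=g'(0)=0$. Differentiating $u(x,g(x))=\text{const}$ twice gives, at the origin,
$$g''=-u_{xx}=u_{yy}=\tfrac12\,\partial_y|\nabla u|^2\le0 .$$
The inequality holds because $|\nabla u|\le1$, with equality at the origin. So every hole is locally convex, hence convex. ∎

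An unbounded closed convex set contains a ray. Hence so does every unbounded hole.

**Lemma 2.** *Rays contained in different holes have opposite directions. In particular, at most two holes are unbounded.*

*Proof.* Let $P$ be a compact convex set whose boundary is $C^1$ and transversal to $\partial D$. Write $\ell$ for length. The total flux of $\nabla u$ out of $D\cap P$ is zero, so Lemma 1 gives
$$\ell(\partial D\cap P)\le \ell(\partial P\cap D).$$
Adding $\ell(\partial P\setminus D)$ to both sides, we obtain
$$\sum_{\text{holes }K}\operatorname{per}(K\cap P)\le\operatorname{per}(P). \tag{2}$$

Suppose that distinct holes $K_1,K_2$ contain the rays $\{a_j+te_j:t\ge0\}$, where $|e_j|=1$. Put $M=\max|a_j|$. Let $P$ be the closed $\rho$-neighbourhood of the possibly degenerate triangle with vertices $0,Re_1,Re_2$. By Sard's theorem, applied to the distance from the triangle as a function on $\partial D$, we can choose $\rho\in(M,M+1)$ so that $\partial P$ is transversal to $\partial D$.

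Each convex set $K_j\cap P$ contains a segment of length $R$, so its perimeter is at least $2R$. By (2),
$$4R\le \operatorname{per}(P)=2R+|e_1-e_2|\,R+2\pi\rho .$$
Letting $R\to\infty$ gives $|e_1-e_2|\ge2$, that is, $e_2=-e_1$. Finally, three directions cannot be pairwise opposite. ∎

By (1), $dv$ is purely imaginary along the arcs of $\partial\Omega$ that correspond to $\partial D$. It therefore extends holomorphically across them by reflection. It remains to examine the points that correspond to infinity.

## 3. Domains of type I

Each bounded hole is a component of the complement of $D$ in the sphere, so there are finitely many bounded holes. By Lemma 2, the number $k$ of unbounded holes is $0$, $1$ or $2$.

### 3.1. No unbounded hole

Let the holes have perimeters $L_j$ and areas $A_j$, with sums $L$ and $A$. By Bôcher's theorem, $F=c/z+O(z^{-2})$ at infinity. Cauchy's theorem and (1) give
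$$2\pi i\,c=\int_{\partial D}F\,dz=iL,\qquad 2\pi i\,c^2=\int_{\partial D}zF^2\,dz=-\int_{\partial D}z\,d\bar z=2iA .$$
Hence $L^2=4\pi A$. By the isoperimetric inequality,
$$\Big(\sum L_j\Big)^2=4\pi\sum A_j\le\sum L_j^2 .$$
So there is just one hole. It gives equality in the isoperimetric inequality and is therefore a disk.

(Both the inequality and its equality case follow from Hurwitz's identity $L^2-4\pi A=4\pi^2\sum m(m-1)|c_m|^2$, valid for a positively oriented Jordan curve $\sum c_me^{2\pi ims/L}$ parametrized by arclength.)

Since $c=L/2\pi\ne0$, the form $F\,dz$ has a simple pole at $\infty$. Counting the mirror image, $dv$ has two simple poles on $S$. This is case (a).

### 3.2. One or two unbounded holes

The unbounded holes together with $\infty$ form one component of the complement of $D$ in the sphere. It corresponds to one circle of $\partial\Omega$, and the $k$ unbounded boundary curves correspond to $k$ open arcs of that circle. The rest of the circle is mapped to $\infty$. It contains no arc, since $\phi$ is not constant, so it consists of exactly $k$ points.

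**Lemma 3.** *At each of these $k$ points, $h$ extends continuously and $dv$ has a double pole.*

*Proof.* Take a local coordinate $\zeta=\xi+i\eta=re^{i\theta}$ centred at the point, in which $\Omega$ is the upper half-disk.

*Continuity of $h$.* Let $K$ be an unbounded hole, containing a ray of direction $e$. By convexity, $\nu$ turns monotonically along $\partial K$ and stays in the half-circle $\nu\cdot e\le0$. So $\nu$ has a limit at each end of $\partial K$. Hence $h(\xi)$ has limits $\alpha$ as $\xi\downarrow0$ and $\beta$ as $\xi\uparrow0$.

Since $|h|\le1$, Lindelöf's theorem gives $\alpha=\beta$ and continuity at $0$. Here is the argument. The harmonic function $h-\alpha-(\beta-\alpha)\theta/\pi$ is bounded and its boundary values tend to $0$ at the origin, so it tends to $0$ there. In particular, $h(i\eta)\to(\alpha+\beta)/2$. In the same way, $h(i\eta)^2\to(\alpha^2+\beta^2)/2$. Comparing the two limits gives $(\alpha-\beta)^2=0$, and so $h\to\alpha$.

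*The pole.* The holomorphic function $q=2iv_\zeta=v_\eta+iv_\xi$ equals $|\phi'|$ on the punctured diameter. By reflection, $q=\sum_{m\in\mathbb Z} b_m\zeta^{m-1}$ in the punctured disk, with real $b_m$. Integrating,
$$v=\text{const}+b_0\theta+\sum_{m\ne0}\frac{b_m}{m}\,r^m\sin m\theta\qquad(0<\theta<\pi).$$
So for each $m\ge1$, as $r\to0$,
$$I_m(r):=\int_0^\pi v(re^{i\theta})\sin m\theta\,d\theta=\frac{\pi b_{-m}}{2m}\,r^{-m}+O(1).$$
Since $v>0$ and $|\sin m\theta|\le m\sin\theta$, we have $|I_m|\le mI_1=O(1/r)$. Thus $b_{-m}=0$ for $m\ge2$, and $q$ has at most a double pole.

The singularity is not removable, because $\int_0^\varepsilon q\,d\xi$ is the length of an unbounded curve. It is not a simple pole, because $q\ge0$ on both sides of $0$. So it is a double pole. ∎

If $k=2$, Lemma 3 gives case (b).

If $k=1$, then $dv$ has one double pole. By the continuity of $h$, the normal $\nu$ has the same limit at both ends of the unbounded boundary curve. As $\nu$ turns monotonically within a half-circle, it is constant along that curve. The curve is therefore a line, and $D$ is a half-plane by $(*)$. This is case (a).

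## 4. Domains of type II

After a rotation and a rescaling, we may assume that $\omega=2\pi i$.

**Suppose that some hole $K$ is unbounded.** The holes $K$ and $K+\omega$ contain rays of the same direction, so $K+\omega=K$ by Lemma 2. Being convex, $K$ is then a union of vertical lines. By $(*)$, $D$ is a half-plane. Now $F$ is a nonzero constant, and $F\,dz$ has a simple pole at the one end of the cylinder that lies in $D'$. So $dv$ has two simple poles on $S$. This is case (a).

**Suppose that all holes are bounded.** Each hole is disjoint from its translates, so it projects injectively onto a component of the complement of $D/\omega\mathbb Z$. Hence there are finitely many holes modulo $\omega$, and both ends of the cylinder lie in $D'$. Let $L>0$ be the total perimeter of the holes in one period.

By Bôcher's theorem in the coordinates $w=e^{\mp z}$, the function $F$ has finite limits $c_\pm$ as $\operatorname{Re}z\to\pm\infty$. Apply Cauchy's theorem on the cylinder to $F\,dz$ and $F^2dz$. By (1),
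$$2\pi i\,(c_+-c_-)=iL,\qquad 2\pi i\,(c_+^2-c_-^2)=-\int_{\partial D/\omega\mathbb Z}d\bar z=0 .$$
Thus $c_+=-c_-=L/4\pi\neq0$. Since $dz=\mp dw/w$, the form $F\,dz$ has a simple pole at each end. Counting the mirror images, $dv$ has four simple poles on $S$. This is case (c).

## 5. End of the proof

In every case $h$ is holomorphic in $\Omega$, continuous on $\overline\Omega$ and of modulus one on $\partial\Omega$. By reflection it is meromorphic on $S$, and then so is $d\phi=2\,dv/h$. This completes the proof of the theorem. ∎

**Remark.** Neither §2 nor the first case of §4 used finite connectivity. Hence every planar quasi-exceptional domain has at most two unbounded boundary curves, and every periodic one with an unbounded boundary curve is a half-plane.
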